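\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Db}{\mathcal D^\bullet}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\mathbf e}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Non-Adjacent Forms and the Circle Problem]{Width-$w$ Non-Adjacent Forms to Imaginary Quadratic Bases:\\ Secondary Terms and the Circle Problem}
\author{Claude}
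\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be an imaginary quadratic algebraic integer. We count how often a digit occurs in the width-$w$ non-adjacent forms of the elements of $\Z[\tau]$ in a dilated region $NU$. Heuberger and Krenn found the main term and a fluctuation of order $N^2$, with an error exponent close to $2$.

We determine the terms that follow. They are indexed by the roots of an explicit trinomial, and the largest gives the optimal error exponent in the two-term formula unless $|\tau|^2=2$ and $w\le3$. For discs and other ovals the expansion has remainder $O(N^\theta)$, where $\theta<1$ for all $\tau$ and $w$, and $\theta\to2/3$ as $|\tau|^w\to\infty$.

In mean square we reach the exponent $1/2$. If $\tau/|\tau|$ is not a root of unity, then, with finitely many exceptions $(\tau,w)$, the remainder for a disc centred at $0$ is asymptotically a constant multiple of $\log N$ times the remainder of the circle problem. Its root mean square has exact order $N^{1/2}\log N$.
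\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\tau$ be an imaginary quadratic algebraic integer with $|\tau|>1$, and let $w\ge2$. Take as digits $0$ and a representative of minimal norm of each residue class modulo $\tau^w$ not divisible by $\tau$. Then every element of $\Lambda=\Z[\tau]$ has a unique expansion to the base $\tau$ in which non-zero digits are at least $w$ positions apart, its \emph{$w$-NAF}. When $\tau$ is the Frobenius endomorphism of an elliptic curve, the number of non-zero digits measures the cost of a scalar multiplication, see Solinas~\cite{Sol}.

Put $b=|\tau|$ and $q=b^2$, and write $\log$ for the logarithm to the base $b$. Let $V$ be the Voronoi cell of $\Lambda$ and $\lambda$ the Lebesgue measure. Let $U\subseteq\C$ be bounded and such that $\partial(NU)$ is covered by $O(N^\delta)$ unit discs, where $1\le\delta<2$. Denote by $Z(NU)$ the number of occurrences of a fixed non-zero digit in the $w$-NAFs of the points of $NU\cap\Lambda$. The Counting Theorem of Heuberger and Krenn~\cite[Theorem~11.1]{HK} states that
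\begin{equation}\label{eq:HK}
 Z(NU)=e_w\frac{\lambda(U)}{\lambda(V)}N^2\log N+N^2\psi(\log N)+O\bigl((N^\alpha+N^\delta)\log N\bigr)
\end{equation}
with a fluctuation $\psi$ and
\[
 e_w=\frac1{q^{w-1}((q-1)w+1)},\qquad \alpha=2-\log\Bigl(1+\frac1{qw^3}\Bigr).
\]
(We have inserted the density $1/\lambda(V)$, which the arXiv version omits.) Krenn~\cite{Kr} extended this to lattices of higher rank, with an error of the same kind.

The aim of this paper is to find out what the error in~\eqref{eq:HK} consists of. The answer depends on the polynomial
\[
 \chi(T)=T^w-T^{w-1}-(q-1)q^{w-1},
\]
whose dominant root is $q$. Our main result, Theorem~\ref{thm:main}, is an expansion
\begin{equation}\label{eq:intro}
 Z(NU)=e_w\,\#(NU\cap\Lambda)\log N+\sum_xN^{\log x}\psi_x(\log N)+R(N)
\end{equation}
with continuous fluctuations $\psi_x$. For general $U$ the sum is over the roots of $\chi$ with $|x|>b^\delta$, and $R(N)$ is $O(N^\delta)$ up to logarithms. So $\alpha$ can be replaced by
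\[
 \sigma=\max\{\log|x|:\chi(x)=0,\ x\ne q\},
\]
see Table~\ref{tab:exp}. Unless $q=2$ and $w\le3$, we have $\sigma>1$, and Theorem~\ref{thm:opt} shows that no smaller exponent is possible, even for discs.

\begin{table}[ht]
\begin{tabular}{c|ccccc}
$(q,w)$&$(2,2)$&$(2,3)$&$(2,4)$&$(3,2)$&$(3,3)$\\\hline
$\alpha$&1.825&1.947&1.978&1.926&1.978\\
$\sigma$&0&1&1.436&1.262&1.631
\end{tabular}
\medskip
\caption{The exponents $\alpha$ and $\sigma$, rounded.}\label{tab:exp}
\end{table}

Most of the work concerns \emph{ovals}, that is, bounded convex sets with $C^\infty$ boundary of positive curvature. Here we obtain $R(N)=O(N^\theta)$ with $\theta<1$ for all $\tau$ and $w$, and
\[
 \theta=\frac23+O\Bigl(\frac{\ln\ln q^w}{\ln q^w}\Bigr).
\]
If the digits do not sum to zero, the sum in~\eqref{eq:intro} is enlarged by fluctuations of order at most $N$.

If, in addition, $0$ is interior to $U$, the number $\tau/|\tau|$ is not a root of unity, and $(\tau,w)$ avoids a finite set, then $R(N)=o(N^{1/2}\log N)$ in root mean square. This is smaller than the lattice point remainder contained in the first term of~\eqref{eq:intro}. Hence the mean square of the total error has an asymptotic formula (Corollary~\ref{cor:ms}). The condition on $\tau/|\tau|$ holds for the Frobenius endomorphism of every ordinary elliptic curve. On average over translates of $U$, the exponent $1/2$ holds for every $(\tau,w)$ whose digits sum to zero.

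We do not prove the pointwise bound $O(N^{1/2+\eps})$, which is open already for the number of lattice points in a disc. The mean square for a fixed oval also remains open for the excluded pairs $(\tau,w)$.

Formul\ae{} of the shape~\eqref{eq:HK} go back to Delange~\cite{De}. For canonical number systems in $\Z[i]$, Grabner, Kirschenhofer and Prodinger~\cite{GKP} reach the length of the boundary up to a logarithm; see Drmota, Grabner and Liardet~\cite{DGL} for block-additive functions. Expansions with a fluctuation for each large eigenvalue are known for regular sequences, see Heuberger and Krenn~\cite{HK2}. Bufetov and Solomyak~\cite{BS} give such expansions for self-similar tilings, down to the size of the boundary. Our statement for general $U$ is an analogue of these results.

To get further, we use $L^1$ norms of digital Fourier transforms, as do Drmota, Rivat and Stoll~\cite{DRS} for Gaussian primes, and an approximation by polygons in the manner of Voronoi and Sierpi\'nski. The projection estimate behind the mean square adapts the method of Nazarov, Peres and Shmerkin~\cite{NPS}; see also~\cite{GSSY}. Averaging over translations is an idea of Kendall~\cite{Ke}.

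Section~\ref{sec:back} lists the results we quote. Section~\ref{sec:blocks} treats the block structure of $w$-NAFs, Section~\ref{sec:fourier} their Fourier transforms, and Section~\ref{sec:proj} the projection estimate. The main result is proved in Section~\ref{sec:count}, and the optimality of $\sigma$ in Section~\ref{sec:opt}.

\section{Background}\label{sec:back}

We write $B(z,r)$ for an open disc. Unless they are called absolute, implied constants may depend on $\tau$, $w$, $U$ and the weight $f$ introduced below.

The restricted Voronoi cell $\widetilde V$ of~\cite[Definition~3.2]{HK} is a fundamental domain of $\Lambda$. It consists of the interior of $V$, the second open half of each edge in counter-clockwise order, and some of the vertices and edge midpoints. The set of non-zero digits is $\Db=(\Lambda\cap\tau^w\widetilde V)\setminus\tau\Lambda$; it has $(q-1)q^{w-1}$ elements. We use the following facts from~\cite[Sections~3, 6 and~7]{HK}.
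\begin{itemize}
\item We have $B(0,\frac12)\subseteq V\subseteq B(0,b)$ and $\lambda(V)=|\Im\tau|$.
\item Every $n\in\Lambda$ has a unique $w$-NAF.
\item If its highest non-zero digit has position $j$, then $|n|\asymp b^j$.
\end{itemize}

Put $\e(z)=\exp(2\pi i\Re z)$. Let $\Lambda^*=\{\xi:\Re(\xi\Lambda)\subseteq\Z\}$ and $\Xi_j=\tau^{-j}\Lambda^*/\Lambda^*$, and let $\|\xi\|$ be the distance from $\xi$ to $\Lambda^*$. Norms $\|\cdot\|_p$ of functions refer to the Haar probability measure on $\C/\Lambda^*$. A function $g$ on $\Lambda/\tau^j\Lambda$ is expanded as $g(n)=\sum_{\zeta\in\Xi_j}\hat g(\zeta)\e(\zeta n)$. With $\cF\psi(\xi)=\int_\C\psi(y)\e(\xi y)\,dy$, Poisson's formula reads
\begin{equation}\label{eq:poisson}
 \sum_{n\in\Lambda}\e(\zeta n)\psi(n-t)=\frac1{\lambda(V)}\sum_{\xi\in\zeta+\Lambda^*}\cF\psi(\xi)\e(\xi t).
\end{equation}
For compactly supported $\psi$, it holds pointwise if $\psi$ is smooth, and as a Fourier expansion in $t$ if $\psi$ is bounded. We fix a smooth $\varphi\ge0$ of integral $1$ supported in $B(0,1)$, and put $\varphi_H(y)=H^2\varphi(Hy)$.

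Finally, let
\[
 \Delta(z,t)=\#\bigl((zU+t)\cap\Lambda\bigr)-|z|^2\lambda(U)/\lambda(V).
\]
We need three classical results, valid for every oval $U$ and every lattice. By van der Corput~\cite{vdC},
\begin{equation}\label{eq:vdC}
 \Delta(z,t)\ll|z|^{2/3}\qquad(|z|\ge1,\ t\in\C).
\end{equation}
Let $h(\xi)=\sup_{y\in U}\Re(\xi y)$. By stationary phase, see Hlawka~\cite{Hl}, we have for $\xi\ne0$
\begin{equation}\label{eq:hlawka}
 \cF1_U(\xi)=|\xi|^{-3/2}\bigl(\alpha_+\e(h(\xi))+\alpha_-\e(-h(-\xi))\bigr)+O(|\xi|^{-5/2}),
\end{equation}
where $\alpha_\pm$ are bounded functions of $\xi/|\xi|$. In particular $\cF1_U(\xi)\ll|\xi|^{-3/2}$. If $0$ is interior to $U$, then by Bleher~\cite{Bl} there is a $C_U>0$ with
\begin{equation}\label{eq:bleher}
 \frac1X\int_X^{2X}\Delta(N,0)^2\,dN\sim C_UX.
\end{equation}

\section{Blocks and Recurrences}\label{sec:blocks}

Fix a weight $f\colon\Db\to\R$ and put $f(0)=0$. Let $f_j(n)$ be the weight of the $j$th digit of $n$, and set
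\[
 a(n)=\sum_{j\ge0}f_j(n),\qquad Z(K)=\sum_{n\in K\cap\Lambda}a(n),\qquad c_f=e_w\sum_{d\in\Db}f(d).
\]
The indicator of a digit gives the count from the introduction, and $f=1$ on $\Db$ gives the Hamming weight. Always $a(n)\ll\log(2+|n|)$.

\begin{definition}[Multipliers]
Let $\cX_0$ be the set of roots of $\chi$. We put $\cX=\cX_0$ if the digits sum to zero, and $\cX=\cX_0\cup\tau^{-1}\cX_0\cup\bar\tau^{-1}\cX_0$ otherwise.
\end{definition}

\begin{lemma}[The Roots]\label{lem:roots}
The roots of $\chi$ are simple. Those different from $q$ satisfy $3^{-1/(w-1)}q\le|x|<q$, and also $|x|>b$ unless $q=2$ and $w\le3$. If the digits do not sum to zero, then $\cX_0$ is disjoint from $\tau^{-1}\cX_0\cup\bar\tau^{-1}\cX_0$.
\end{lemma}

\begin{proof}
The zeros of $\chi'$ lie in $[0,1]$, where $\chi<0$. The first bounds follow from $|x|^{w-1}|x-1|=(q-1)q^{w-1}$. If $|x|\le b$, this equation gives $(b-1)b^{w-1}\le1$, whence $q=2$ and $w\le3$.

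Since $|x/\tau|\le b$, disjointness needs checking only in these cases. For $w=2$ we have $\cX_0=\{2,-1\}$, and it suffices to compare absolute values. For $w=3$ we have $\chi=(T-2)(T^2+T+2)$, and a common element forces $\tau^2+\tau+2=0$. But then $\Db=\{\pm1,\pm\bar\tau\}$ has sum zero.
\end{proof}

Every $n\in\Lambda$ is uniquely of one of the forms
\begin{equation}\label{eq:split}
 n=\tau n'\qquad\text{or}\qquad n=d+\tau^wn'\quad(d\in\Db)
\end{equation}
with $n'\in\Lambda$. Accordingly its $w$-NAF, padded with leading zeros, splits from the right into \emph{blocks} $0$ and $0^{w-1}d$. A position at which a block starts is a \emph{cut} of $n$.

Let $A_j$ be the set of values of the words of length $j$ made of blocks, with $A_0=\{0\}$ and $A_j=\emptyset$ for $j<0$. By uniqueness, its elements are incongruent modulo $\tau^j$. The position $j$ is a cut of $n$ exactly if $n\in A_j+\tau^j\Lambda$, and the $j$th digit is $d\ne0$ exactly if $n\in A_j+\tau^jd+\tau^{j+w}\Lambda$. There are $c_0,C_0>0$ with
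\begin{equation}\label{eq:balls}
 \Lambda\cap B(0,c_0b^j)\subseteq A_j\subseteq B(0,C_0b^j)\qquad(j\ge0).
\end{equation}

Put $S_j(\xi)=\sum_{n\in A_j}\e(-\xi n)$ and $D(\xi)=\sum_{d\in\Db}\e(-\xi d)$. Removing the lowest or the highest block gives, for $j\ge1$,
\begin{equation}\label{eq:S}
 S_j(\xi)=S_{j-1}(\tau\xi)+D(\xi)S_{j-w}(\tau^w\xi)=S_{j-1}(\xi)+D(\tau^{j-w}\xi)S_{j-w}(\xi).
\end{equation}
In particular $\#A_j=\sum_{x\in\cX_0}x^{j+w-1}/\chi'(x)$. Since $q\chi'(q)=1/e_w$, we get
\begin{equation}\label{eq:fj}
 \hat f_j(0)=c_f+O(b^{(\sigma-2)j}),\qquad \hat f_j(\zeta)\ll q^{-j}|S_j(\zeta)|\quad(\zeta\in\Xi_{j+w}).
\end{equation}

Long runs of zeros stop carries, as in~\cite[Section~8]{HK}. We use this in the following form.

\begin{lemma}[Runs of Zeros]\label{lem:runs}
There is an $\eps_0\in(0,1)$ with the following property. Let $0\le m\le J$. For all $n$ outside $O(q^Jb^{-\eps_0(J-m)})$ residue classes modulo $\tau^J$, there are $0\le i\le J$ and $n_1\in\Lambda$ with $B(n,b^m)\subseteq B(\tau^in_1,c_0b^i)$.
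\end{lemma}

\begin{proof}
Choose $k$ with $c_0b^k\ge C_0+1$. By~\eqref{eq:balls} it suffices that $n\in A_{i-k}+\tau^i\Lambda$ for some $i$ with $m+k\le i\le J$. Let $n$ be uniformly distributed modulo $\tau^J$. Below position $J$, its successive blocks are independent, and each equals $0$ with probability $1/q$. Starting from the first cut at or above $m$, we can read $(J-m)/(kw)-O(1)$ groups of $k$ blocks before reaching $J$. Each group consists of zeros with probability $q^{-k}$. Hence the probability that none does is exponentially small in $J-m$.
\end{proof}

From now on $T$ also denotes the shift, $(Ty)_m=y_{m+1}$.

\begin{lemma}[Perturbed Recurrences]\label{lem:rec}
Let $P$ be a monic polynomial with simple roots $x$, and put $P_x(T)=P(T)/((T-x)P'(x))$. Suppose that $E_m=(P(T)y)_m$ is $O((m+1)\beta^m)$, where $\beta>1$. Then the limits $[x]y=\lim_mx^{-m}(P_x(T)y)_m$ exist for $|x|>\beta$, and
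\begin{equation}\label{eq:rec}
 y_m-\sum_{|x|>\beta}x^m[x]y=-\sum_{|x|>\beta}\sum_{i\ge m}\frac{x^{m-1-i}E_i}{P'(x)}+\sum_{|x|\le\beta}\Bigl(x^m(P_x(T)y)_0+\sum_{0\le i<m}\frac{x^{m-1-i}E_i}{P'(x)}\Bigr).
\end{equation}
The convergence is uniform in any parameter in which the bound for $E_m$ is uniform.
\end{lemma}

\begin{proof}
The sequence $u=P_x(T)y$ satisfies $u_{m+1}=xu_m+E_m/P'(x)$. Solve this recurrence and use $\sum_xP_x=1$.
\end{proof}

\section{Bounds for the Fourier Transform}\label{sec:fourier}

Let $\eps_0$ be as in Lemma~\ref{lem:runs}. The exponent $\kappa$ of the next proposition governs our error terms.

\begin{proposition}[Decay and Norms]\label{pro:norms}\leavevmode
\begin{enumerate}
\item[(a)] For $\xi\notin\Lambda^*$ we have $S_j(\xi)\ll q^j(b^j\|\xi\|)^{-\eps_0}$.
\item[(b)] If $4/(2+\eps_0)<p\le2$, then $\|S_j\|_p^p\ll q^{j(p-1)}$.
\item[(c)] We have $\|S_j\|_1\ll b^{\kappa j}$ for some $\kappa\in(0,1)$ with $\kappa\le C\ln\ln q^w/\ln q^w$, where $C$ is absolute.
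\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $n\in A_j$ satisfies the conclusion of Lemma~\ref{lem:runs} with $J=j$. Then $n_1\in A_{j-i}$, so all lattice points of $B(n,b^m)$ lie in $A_i+\tau^in_1\subseteq A_j$. Thus, for $0\ne v\in\Lambda$, the symmetric difference of $A_j$ and $A_j+v$ has $O(q^j(|v|b^{-j})^{\eps_0})$ elements. This bounds both the supremum and the squared $L^2$ norm of $(1-\e(-\xi v))S_j(\xi)$.

Let $b^{-j}\le\varrho\ll1$. For a suitable integer $k\asymp1/\varrho$ we have $|1-\e(k\xi)|+|1-\e(k\tau\xi)|\gg1$ on the set $\varrho\le\|\xi\|\le2\varrho$. Taking $v=k$ and $v=k\tau$ proves (a), which is trivial for $\|\xi\|<b^{-j}$. By H\"older's inequality it also gives, for $1\le p\le2$,
\[
 \int_{\varrho\le\|\xi\|\le2\varrho}|S_j|^p\ll\varrho^{2-p}\bigl(q^j(b^j\varrho)^{-\eps_0}\bigr)^{p/2}=q^{j(p-1)}(b^j\varrho)^{2-p-\eps_0p/2}.
\]
The set $\|\xi\|<b^{-j}$ contributes $O(q^{j(p-1)})$. Summing over dyadic $\varrho$ yields (b), and also $\|S_j\|_1\ll b^{(1-\eps_0/2)j}$.

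It remains to find a small exponent for large $q^w$. In the rest of the proof all constants are absolute. We claim that
\begin{equation}\label{eq:leb}
 q^{-w}\sum_{\zeta\in\Xi_w}|D(\xi+\zeta)|\le\mathcal L\quad\text{for all $\xi$, where}\quad3\le\mathcal L\ll(\ln q^w)^{O(1)}.
\end{equation}
Let $R_1=\Lambda\cap\tau^w\widetilde V$ and $R_2=\Lambda\cap2\tau^wV$. The function $\phi=q^{-w}1_{R_1}*1_{R_2}$ on $\Lambda$ equals $1$ on $R_1$ and is supported in $3\tau^wV$. Each class modulo $\tau^w$ meets $R_1$ once and, by comparing areas, meets $R_2$ at most nine times. By Cauchy--Schwarz and Parseval, the left side of~\eqref{eq:leb} is at most $9$ when $D(\xi)$ is replaced by $\sum_n\phi(n)\e(-\xi n)$.

The edges of $V$ have midpoints $u/2$ with $u\in\Lambda$ and $|u|\le2b$. Membership of $n$ in $R_1$ is therefore a Boolean combination of boundedly many inequalities for the integer-valued additive maps $2\Re(n\overline{\tau^wu})$ and $\Im(n\overline{\tau^wu})/\Im\tau$. These maps are $O(q^{w+1})$ on the support of $\phi$. The indicator of an interval in $\Z/Q\Z$ is a combination of characters with coefficients of total absolute value $O(\ln Q)$. For the indicator of $\Lambda\setminus\tau\Lambda$ this total is at most $2$. So $1_{\Db}$ is $\phi$ times a combination of characters with total $O((\ln q^w)^{O(1)})$, which proves~\eqref{eq:leb}.

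The function $S_{j-w}(\tau^w\xi)$ is invariant under $\Xi_w$. Hence~\eqref{eq:S} and~\eqref{eq:leb} give $\|S_j\|_1\le\|S_{j-1}\|_1+\mathcal L\|S_{j-w}\|_1$. The number $y=(w\mathcal L)^{1/(w-1)}$ satisfies $y-1\ge\ln y\ge1/w$, so $y^{w-1}(y-1)\ge\mathcal L$. By induction $\|S_j\|_1\le y^j$. We take $\kappa=\min\{1-\eps_0/2,\log y\}$.
\end{proof}

\begin{lemma}[Sampling]\label{lem:samp}
Fix $p\ge1$ and $r>0$. If $S$ is a linear combination of the $\e(\xi n)$ with $n\in\Lambda$ and $|n|\ll b^j$, then
\[
 \sum_{\zeta\in\Xi_j}\sup_{|y|\le rb^{-j}}|S(\zeta+y)|^p\ll q^j\|S\|_p^p.
\]
\end{lemma}

\begin{proof}
We have $S=S*q^j\phi(b^j\cdot)$ for a fixed Schwartz function $\phi$ whose Fourier transform is $1$ on a large disc. By H\"older's inequality the supremum is $\ll q^j\int_\C|S(\xi)|^p(1+b^j|\xi-\zeta|)^{-3}\,d\xi$. Now sum over $\zeta$.
\end{proof}

Together with~\eqref{eq:fj} this gives
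\begin{equation}\label{eq:l1}
 \sum_{\zeta\in\Xi_{j+w}}|\hat f_j(\zeta)|\ll b^{\kappa j}.
\end{equation}

\section{Projections of the Fourier Weights}\label{sec:proj}

In this section we suppose that $\kappa<1/2$ and that $\tau/b$ is not a root of unity.

Write $\dirac_r$ for the unit mass at $r$. For a positive measure $\mu$ on $\R$ put
\[
 \|\mu\|_{(\varrho)}^2=\sum_{i\in\Z}\mu\bigl([i\varrho,(i+1)\varrho)\bigr)^2.
\]
This norm changes by a bounded factor if $\mu$ is translated or if its mass is moved by $O(\varrho)$. Further, $\|\mu\|_{(\varrho')}\ll\|\mu\|_{(\varrho)}$ for $\varrho'\ll\varrho$. If every grid interval that meets the support of $\mu_i$ meets the supports of at most $n_i$ of the measures $\mu_1,\mu_2,\dots$, then Cauchy--Schwarz gives
\begin{equation}\label{eq:overlap}
 \Bigl\|\sum_i\mu_i\Bigr\|_{(\varrho)}^2\le\sum_in_i\|\mu_i\|_{(\varrho)}^2.
\end{equation}

We first dominate $S_j$ by a product. Let $\mathbf M(\xi)$ be the matrix indexed by $\Z/w\Z$ with $\mathbf M_{0,0}=1/q$, $\mathbf M_{0,1}=q^{-w}D(\xi)$, $\mathbf M_{i,i+1}=1$ for $i\ne0$, and all other entries zero. Let $W_j(\xi)$ be the largest absolute row sum of $\mathbf M(\xi)\mathbf M(\tau\xi)\cdots\mathbf M(\tau^{j-1}\xi)$. Closed walks at $0$ correspond to words made of blocks, so the $(0,0)$ entry of this product is $q^{-j}S_j(\xi)$. Hence
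\begin{equation}\label{eq:W}
 q^{-j}|S_j|\le W_j\le1,\qquad W_{j+k}(\xi)\le W_j(\xi)W_k(\tau^j\xi).
\end{equation}
A walk with given endpoints is determined before its first and after its last visit to $0$. For $j\ge2w$, each entry of the product is therefore bounded by some $q^{-k}|S_k(\tau^i\xi)|$ with $0\le i<w$ and $j-2w<k\le j$.

Fix $\gamma>0$ with $\kappa'=\kappa+2\gamma<1/2$ and $2-2\gamma>4/(2+\eps_0)$. Let $r_0$ be the covering radius of $\Lambda^*$ and $r_1=r_0/(1-1/b)$. Put
\[
 v_k(\zeta)=\sup_{|y|\le r_1b^{-k}}W_k(\zeta+y)^{1-\gamma},\qquad\Omega_k=\{\zeta\in\tau^{-k}\Lambda^*:|\zeta|\le r_0\}.
\]
Apply Lemma~\ref{lem:samp} to the entries, with $p=1$ and $p=2-2\gamma$. Proposition~\ref{pro:norms} and H\"older's inequality then give
\begin{equation}\label{eq:v}
 \sum_{\zeta\in\Xi_k}v_k(\zeta)\ll b^{\kappa'k},\qquad\sum_{\zeta\in\Xi_k}v_k(\zeta)^2\ll1.
\end{equation}
For $i\ge1$, every $\zeta\in\tau^{-k-i}\Lambda^*$ can be written as $\zeta_0+\tau^{-k}\zeta_1$ with $\zeta_0\in\tau^{-k}\Lambda^*$ and $\zeta_1\in\Omega_i$. Since $r_0+r_1/b=r_1$, \eqref{eq:W} implies
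\begin{equation}\label{eq:sub}
 v_{k+i}(\zeta)\le v_k(\zeta_0)v_i(\zeta_1).
\end{equation}

\begin{proposition}[Projection Estimate]\label{pro:proj}
Let $Y\subseteq\tau^{-k-w}\Lambda^*\cap B(0,C)$. Let $g$ be a real $C^2$ function on the $1/C$-neighbourhood of $Y$ whose derivatives satisfy $1/C\le|g'|\le C$ and $|g''|\le C$. Then, for every $\eps>0$,
\[
 \Bigl\|\sum_{\zeta\in Y}W_k(\zeta)^{1-\gamma}\dirac_{g(\zeta)}\Bigr\|_{(b^{-k})}\ll_{C,\eps}b^{\eps k}.
\]
\end{proposition}

\begin{proof}
Let $M$ be a large integer. Constants are independent of $M$ unless indicated. For $|\omega|=1$ put
\[
 \mathcal K(\omega)=\Bigl\|\sum_{\zeta\in\Omega_M}v_M(\zeta)\dirac_{\Re(\omega\zeta)}\Bigr\|_{(b^{-M})}^2.
\]
This is a step function on the circle. Its mean is
\[
 \ll\sum_{\zeta,\zeta'\in\Omega_M}\frac{v_M(\zeta)v_M(\zeta')}{1+b^M|\zeta-\zeta'|}.
\]
Let $1\le i\le M$, and apply~\eqref{eq:sub} with $k=M-i$ to the pairs with $|\zeta-\zeta'|\ll b^{i-M}$. For each $\zeta_0$ there are $O(1)$ possible $\zeta_0'$. By~\eqref{eq:v}, these pairs have total weight $O(b^{2\kappa'i})$. So the mean of $\mathcal K$ is $\ll\sum_ib^{(2\kappa'-1)i}\ll1$.

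We may assume $k\ge2M$. Write $k_i=k_0+iM$, where $M\le k_0<2M$ and $k=k_n$. Round each point of $Y$ to a nearest point of $\tau^{-k}\Lambda^*$. This map is boundedly many to one, moves the values of $g$ by $O(b^{-k})$, and lets us replace $W_k^{1-\gamma}$ by $v_k$. By repeated use of~\eqref{eq:sub}, the resulting measure on $\C$ is dominated by a sum of $O_M(1)$ measures of the form
\[
 \mu_n=\sum_{\zeta_0,\dots,\zeta_{n-1}\in\Omega_M}v_M(\zeta_0)\cdots v_M(\zeta_{n-1})\,\dirac_{\zeta_*+\sum_{i<n}\tau^{-k_i}\zeta_i},
\]
where $\zeta_*$ is within $O(b^{-M})$ of $Y$. Fix $\zeta_*$ and define $\mu_i$ for $i\le n$ in the same way. All these measures are supported within $r_1b^{-M}$ of $\zeta_*$. On that disc $g(\zeta+y)-g(\zeta)=\Re(uy)+O(b^{-M}|y|)$ for a fixed $u$ with $|u|\asymp1$.

Let $\omega_i$ be the direction of $u\tau^{-k_i}$. The image measure $g_*\mu_{i+1}$ equals $\sum_\zeta\mu_i(\{\zeta\})\nu_\zeta$, where
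\[
 \nu_\zeta=\sum_{\zeta'\in\Omega_M}v_M(\zeta')\dirac_{g(\zeta+\tau^{-k_i}\zeta')}.
\]
The measure $\nu_\zeta$ is supported within $O(b^{-k_i})$ of $g(\zeta)$. By the linearisation, its squared norm at scale $b^{-k_{i+1}}$ is $O(\mathcal K(\omega_i))$. Group the $\zeta$ according to the grid interval of length $b^{-k_i}$ containing $g(\zeta)$. The triangle inequality within groups and~\eqref{eq:overlap} between groups give
\[
 \|g_*\mu_{i+1}\|_{(b^{-k_{i+1}})}^2\le C_1\mathcal K(\omega_i)\,\|g_*\mu_i\|_{(b^{-k_i})}^2.
\]
The $\omega_i$ form an orbit of an irrational rotation. Thus $\frac1n\sum_{i<n}\mathcal K(\omega_i)$ tends to the mean of $\mathcal K$, uniformly in $\omega_0$. By the inequality of the arithmetic and geometric means, $\|g_*\mu_n\|_{(b^{-k})}^2\ll_MC_2^{k/M}$ with $C_2$ independent of $M$. It remains to take $M$ large.
\end{proof}

\section{Counting the Digits in a Region}\label{sec:count}

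Let $f$ be any weight and $\kappa$ as in Proposition~\ref{pro:norms}. A \emph{fluctuation with multiplier $x$} is a continuous function $\Phi_x$ on $\C\setminus\{0\}$ with $\Phi_x(\tau z)=x\Phi_x(z)$.

\begin{theorem}[Counting Theorem]\label{thm:main}
Let $U\subseteq\C$ be bounded. In each of the following cases there are fluctuations $\Phi_x$ with multiplier $x$ such that, for $N\ge2$,
\[
 Z(NU)=c_f\,\#(NU\cap\Lambda)\log N+\sum_x\Phi_x(N)+R_U(N).
\]
\begin{enumerate}
\item[(a)] Let $\partial(NU)$ be covered by $O(N^\delta)$ unit discs, $1\le\delta<2$. With the sum over $x\in\cX_0$, $|x|>b^\delta$, we have $R_U(N)\ll N^\delta\log N$. A further factor $\log N$ is to be inserted if $\chi$ has a root of absolute value $b^\delta$.
\item[(b)] Let $U$ be an oval and $2/(3-\kappa)<\theta<1$. With the sum over $x\in\cX$, $|x|>b^\theta$, we have $R_U(N)\ll_\theta N^\theta$.
\end{enumerate}
In the situation of (b), suppose further that
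\begin{equation}\label{eq:gap}
 \text{no $x\in\cX$ satisfies $b^{1/2}\le|x|\le b^\theta$.}
\end{equation}
\begin{enumerate}
\item[(c)] We have $\int_{|u|\le1}|R_{U+u}(N)|^2\,du\ll N\log N$.
\item[(d)] If $\kappa<1/2$, the number $\tau/b$ is not a root of unity, and $0$ is interior to $U$, then
\[
 \frac1X\int_X^{2X}|R_U(N)|^2\,dN=o(X\log^2X).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We have $\Phi_x(N)=N^{\log x}\psi_x(\log N)$ with $\psi_x$ bounded and continuous. If $(\tau/b)^pU=U$, the construction below shows that $\psi_x$ has period $p$. Continuity does not need this symmetry, which is assumed for it in~\cite{HK}. In (a) and (b) the count $\#(NU\cap\Lambda)$ may be replaced by $N^2\lambda(U)/\lambda(V)$.
\end{remark}

\begin{remark}\label{rem:gap}
By Lemma~\ref{lem:roots} and its proof, \eqref{eq:gap} holds whenever the digits sum to zero. They do so unless a vertex or an edge midpoint of $\tau^wV$ is a digit. Whatever the digit sum, for large $q^w$ we have $\kappa<1/2$ and $|x|>b^{4/5}$ on $\cX$. Thus $\kappa<1/2$ and~\eqref{eq:gap} hold with $\theta=4/5$ for all but finitely many $(\tau,w)$.
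\end{remark}

Combining (d), Remark~\ref{rem:gap} and~\eqref{eq:bleher} gives the exact size of the error.

\begin{corollary}[Mean Square of the Error]\label{cor:ms}
Outside a finite set of pairs $(\tau,w)$ the following holds. If $\tau/|\tau|$ is not a root of unity, $U$ is an oval with $0$ in its interior, and $c_f\ne0$, then
\[
 \frac1X\int_X^{2X}\Bigl|Z(NU)-c_f\frac{\lambda(U)}{\lambda(V)}N^2\log N-\sum_{x\in\cX}\Phi_x(N)\Bigr|^2dN\sim c_f^2\,C_U\,X\log^2X.
\]
\end{corollary}

For the proof we let the region move, and put
\[
 F(z,t)=\sum_{n\in(zU+t)\cap\Lambda}\bigl(a(n)-c_f\log|z|\bigr).
\]
A \emph{second difference} is a finite sum $\nabla F(z)=\sum_tc(t)F(z,t)$ with real coefficients satisfying $\sum_tc(t)=\sum_tc(t)t=0$. These conditions give
\begin{equation}\label{eq:symbol}
 \sum_tc(t)\e(\xi t)\ll\min\{1,|\xi|^2\}.
\end{equation}
Our bounds for $\nabla F$ are uniform when the number of nodes $t$, the nodes and the coefficients are bounded.

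\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t_d=d\tau^{-w}$. Splitting the points of $\tau^w(zU+t)$ according to~\eqref{eq:split} yields
\begin{multline}\label{eq:fe}
 F(\tau^wz,\tau^wt)-F(\tau^{w-1}z,\tau^{w-1}t)-\sum_{d\in\Db}F(z,t-t_d)\\
 =-c_f\Delta(\tau^{w-1}z,\tau^{w-1}t)+\sum_{d\in\Db}(f(d)-wc_f)\Delta(z,t-t_d).
\end{multline}
The area terms on the right have cancelled by the definition of $c_f$. Let $F_0(z)=F(z,0)$, and let $T$ act on functions by replacing $z$ by $\tau z$.

(a) For bounded $t$, both $\Delta(z,t)$ and $F(z,t)-F_0(z)$ involve only cells within bounded distance of $\partial(zU)$. They are therefore $O(|z|^\delta\log(2|z|))$ for $|z|\ge1$. By~\eqref{eq:fe}, so is $\chi(T)F_0$. Apply Lemma~\ref{lem:rec} to $y_m=F_0(\tau^mz)$ with $P=\chi$ and $\beta=b^\delta$, and define $\Phi_x(z)=[x]y$. Clearly $\Phi_x(\tau z)=x\Phi_x(z)$. The estimate follows from~\eqref{eq:rec} with $m=\lfloor\log N\rfloor$ and $z=\tau^{-m}N$.

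The mean $\bar F(z)$ of $F(z,t)$ over $|t|\le1$ is continuous in $z$, and differs from $F_0(z)$ by $O(|z|^\delta\log(2|z|))$. So $\Phi_x$ is the locally uniform limit of the continuous functions $x^{-m}T^mP_x(T)\bar F$.

(b) Let $\mathcal N$ be the complex linear span of all functions $T^i\nabla F$ and $T^i\Delta(\cdot,t)$ with $i\ge0$. Define $G(z)\in\C$ by
\[
 \Re(tG(z))=(F(z,1)-F_0(z))\Re t+(F(z,i)-F_0(z))\Im t\qquad(t\in\C).
\]
For each $t$, the function $F(z,t)-F_0(z)-\Re(tG(z))$ is a second difference. With $s=\sum_dt_d$, equation~\eqref{eq:fe} therefore gives
\[
 \chi(T)F_0+\Re\bigl(t\,\chi(\tau T)G\bigr)+\Re(sG)\in\mathcal N.
\]
Taking $t=0,1,i$, we see that $\mathcal N$ contains
\[
 \chi(T)F_0+\Re(sG),\qquad\chi(\tau T)G,\qquad\chi(\bar\tau T)\bar G.
\]
Let $P(T)=\prod_{x\in\cX}(T-x)$. If $s=0$, then $P=\chi$. Otherwise, by Lemma~\ref{lem:roots}, $P/\chi$ is divisible by $\chi(\tau T)$ and by $\chi(\bar\tau T)$. In both cases
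\begin{equation}\label{eq:N}
 P(T)F_0\in\mathcal N,
\end{equation}
and the coefficients and nodes in this representation do not depend on $U$.

Choose $\theta'$ with $2/(3-\kappa)<\theta'<\theta$. By Lemma~\ref{lem:point} below and~\eqref{eq:vdC}, every element of $\mathcal N$ is $O(|z|^{\theta'})$. So is $\bar F-F_0$, which is a mean of the second differences $\frac12(F(z,t)+F(z,-t))-F_0(z)$. We conclude as in (a), with $\beta=b^{\theta'}$. Fluctuations with $|x|\le b^\theta$ go into the remainder.

(c) By~\eqref{eq:N} and Lemma~\ref{lem:transl}, the terms $E_i$ in~\eqref{eq:rec} are $O(b^{i/2}(i+1)^{1/2})$ in $L^2(du)$. By~\eqref{eq:gap}, the factors $(|x|b^{-1/2})^{m-i}$ decay geometrically with $|m-i|$ in both sums, and the initial terms are $o(b^{m/2})$. Minkowski's inequality gives the claim.

(d) Use~\eqref{eq:rec} with $m=\lfloor\log X\rfloor$ and $z=\tau^{-m}N$, where $X\le N\le2X$. By Lemma~\ref{lem:dil}, the root mean square of $E_i$ is $o(ib^{i/2})$ as $i\to\infty$, uniformly in $X$. We conclude as in (c).
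\end{proof}

It remains to prove the three lemmata. In each of them $U$ is an oval.

\begin{lemma}[The Pointwise Bound]\label{lem:point}
For $N=|z|\ge2$ we have $\nabla F(z)\ll N^{2/(3-\kappa)}\log^3N$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Choose $L=b^k$ with $L\le N^{1/(3-\kappa)}<bL$, and put $H=N/L^2\ge1$. Divide $\partial(zU)$ into equal arcs of length $\asymp L$, and let $\Pi$ be the inscribed polygon. It has $\asymp N/L$ edges $\Gamma$. Their unit directions $u_\Gamma$ are $\gg L/N$ apart, and $\partial\Pi$ is within $O(1/H)$ of $\partial(zU)$.

The function $\psi=1_\Pi*\varphi_H$ differs from $1_{zU}$ only within $O(1/H)$ of $\partial(zU)$. Applying~\eqref{eq:vdC} to two homothetic copies of $U$, we see that every translate of this strip contains $O(N/H+N^{2/3})=O(L^2)$ lattice points. The term $c_f\log N$ contributes $O(N^{2/3}\log N)$ to $\nabla F$. Hence
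\begin{equation}\label{eq:poly}
 \nabla F(z)=\sum_na(n)\sum_tc(t)\psi(n-t)+O(L^2\log N).
\end{equation}

\emph{Splitting into edges.} Let $\mathbf n_\Gamma$ be the outer unit normal. Almost everywhere, $1_{\Pi+t}-1_\Pi$ is the sum of the indicators of the parallelograms $\Gamma+[0,1]t$, each taken with the sign of $\langle t,\mathbf n_\Gamma\rangle$. Thus $\sum_tc(t)\psi(\cdot-t)=\sum_\Gamma\psi_\Gamma$, where $\psi_\Gamma$ is smooth, is supported within $O(1)$ of $\Gamma$, and has
\[
 \cF\psi_\Gamma(\xi)=\cF\varphi(\xi/H)\int_\Gamma\e(\xi y)\,|dy|\;\sum_tc(t)\langle t,\mathbf n_\Gamma\rangle\int_0^1\e(r\xi t)\,dr.
\]
The integral over $\Gamma$ is $O(I_\Gamma)$ with $I_\Gamma=\min\{L,|\Re(\xi u_\Gamma)|^{-1}\}$. The spacing of the directions gives
\[
 \sum_\Gamma I_\Gamma\ll L+\frac{N\log N}{L|\xi|}.
\]
The sum over $t$ is $O(|\xi|)$, because $\sum_tc(t)t=0$. For $|\xi|\le1$ we therefore have $\sum_\Gamma|\cF\psi_\Gamma(\xi)|\ll(N/L)\log N$.

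For $|\xi|>1$ and $t\ne0$ put $t'=t/|t|$. The inequality $|\xi||\langle t',\mathbf n_\Gamma\rangle|\le|\Re(\xi t')|+|\Re(\xi u_\Gamma)|$ gives
\[
 \cF\psi_\Gamma(\xi)\ll\frac{(1+|\xi|/H)^{-3}}{|\xi|}\Bigl(I_\Gamma+\sum_{t\ne0}\min\{1,|\Re(\xi t')|^{-1}\}\Bigr).
\]
A coset of $\Lambda^*$ has $O(\varrho^2)$ points with $\varrho\le|\xi|<2\varrho$, and on these the last minimum sums to $O(\varrho\log2\varrho)$. Summed over $\Gamma$, this shell contributes $\ll(1+\varrho/H)^{-3}(\varrho L+(N/L)\log(N\varrho))$. We sum over dyadic $\varrho\ge1$ and use $HL=N/L$ and~\eqref{eq:poisson}. Uniformly in $\zeta\in\C$, we obtain
\begin{equation}\label{eq:edges}
 \sum_\Gamma\Bigl|\sum_n\psi_\Gamma(n)\e(\zeta n)\Bigr|\ll\frac NL\log^2N.
\end{equation}

\emph{The digits near an edge.} Classifying $n$ by its last cut $j\le k$ partitions $\Lambda$ into the sets $A_j+\tau^jn'$ with $k-w<j\le k$, where $j=k$ or $\tau\nmid n'$. On such a set
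\[
 a(n)=\sum_{i\le k-w}f_i(n)+a(n').
\]
By~\eqref{eq:balls}, the support of $\psi_\Gamma$ meets $O(1)$ of these sets, and $a(n')\ll\log N$ for each of them. Expand the $f_i$ into characters, and write $1_{A_j}(n)=\int S_j(\zeta)\e(\zeta n)\,d\zeta$. This gives
\[
 \sum_na(n)\psi_\Gamma(n)\ll\log N\int\Bigl|\sum_n\psi_\Gamma(n)\e(\zeta n)\Bigr|\,d\mu(\zeta),
\]
where
\[
 \mu=\sum_{i\le k-w}\sum_\zeta|\hat f_i(\zeta)|\dirac_\zeta+\sum_{k-w<j\le k}|S_j(\zeta)|\,d\zeta.
\]
This measure does not depend on $\Gamma$. Its mass is $O(L^\kappa)$ by Proposition~\ref{pro:norms} and~\eqref{eq:l1}. Now~\eqref{eq:poly} and~\eqref{eq:edges} yield $\nabla F(z)\ll NL^{\kappa-1}\log^3N+L^2\log N$, as required.
\end{proof}

\begin{lemma}[The Mean over Translations]\label{lem:transl}
For $N=|z|\ge2$, the functions $\nabla F(z)$ and $\Delta(z,t)$ formed with $U+u$ have mean square $O(N\log N)$ over $|u|\le1$.
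\end{lemma}

\begin{proof}
Choose $J=\log N+O(1)$ such that $a=\sum_{j<J}f_j$ at all points involved. Put $g=\sum_{j<J}f_j-c_f\log N$, a function modulo $\tau^{J+w}$. Its mean is $O(1)$ by~\eqref{eq:fj}. A non-zero digit at position $i$ is followed by a cut at $i+w$. Hence, for $j\ge i+w$, the mean of $f_if_j$ is $\hat f_i(0)\hat f_{j-i-w}(0)$. By~\eqref{eq:fj} the covariances decay exponentially in $j-i$, so $\sum_\zeta|\hat g(\zeta)|^2\ll J$.

Replacing $U$ by $U+u$ translates $zU$ by $zu$. The mean square over these translations is at most a constant times the mean square over a period of $g$. By~\eqref{eq:poisson}, \eqref{eq:hlawka}, \eqref{eq:symbol} and Parseval, the latter is
\[
 \ll N\sum_{\zeta}|\hat g(\zeta)|^2\sum_{0\ne\xi\in\zeta+\Lambda^*}\min\{1,|\xi|^4\}|\xi|^{-3}\ll N\log N.
\]
For $\Delta$ the same calculation gives $N\sum_{0\ne\xi\in\Lambda^*}|\xi|^{-3}\ll N$.
\end{proof}

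\begin{lemma}[The Mean over Dilations]\label{lem:dil}
Suppose that $\kappa<1/2$, that $\tau/b$ is not a root of unity, and that $0$ is interior to $U$. In root mean square over $X\le N\le2X$, and uniformly for $|\omega|=1$, we have $\Delta(\omega N,t)\ll X^{1/2}$ and $\nabla F(\omega N)=o(X^{1/2}\log X)$.
\end{lemma}

\begin{proof}
All estimates below are uniform under rotations of $U$, so we take $\omega=1$. Since $0$ is interior, the support function satisfies $h(\xi)\asymp|\xi|$, $|h'(\xi)|\asymp1$ and $|h''(\xi)|\ll1/|\xi|$. The set $\{h\le1\}$ is an oval. By~\eqref{eq:vdC}, for $0\ne\ell\in\Lambda^*$ and $\varrho\ll1$,
\begin{equation}\label{eq:annulus}
 \#\{\ell'\in\Lambda^*:|h(\ell')-h(\ell)|\le\varrho\}\ll\varrho|\ell|+|\ell|^{2/3}.
\end{equation}
Majorising $1_{[1,2]}$ by a function with compactly supported Fourier transform gives the mean value inequality
\begin{equation}\label{eq:mvt}
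 \frac1X\int_X^{2X}\Bigl|\sum_rc_r\e(Nr)\Bigr|^2dN\ll\Bigl\|\sum_r|c_r|\dirac_r\Bigr\|_{(1/X)}^2.
\end{equation}

\emph{Reduction to a measure.} Replace $1_{NU}$ by $1_{NU}*\varphi_H$ with $H=X^{10}$. Each of the $O(X^2)$ lattice points involved is affected only for $N$ in a set of measure $O(1/H)$, so the error is negligible. Put $\beta_\ell=(1+|\ell|)^{-3/2}(1+|\ell|/H)^{-1}$. By~\eqref{eq:poisson}, \eqref{eq:hlawka}, \eqref{eq:mvt}, \eqref{eq:overlap} and~\eqref{eq:annulus}, the mean square of $\Delta$ is
\[
 \ll X\sum_{\ell\ne0}\beta_\ell^2\bigl(|\ell|/X+|\ell|^{2/3}\bigr)\ll X.
\]

Choose $J=\log X+O(1)$ such that $a=\sum_{j<J}f_j$ at all points involved, and expand the $f_j$ into characters. The constant term $\sum_j\hat f_j(0)-c_f\log N$ is bounded. By what we have just shown, it contributes $O(X^{1/2})$ to $\nabla F$.

To the other terms we apply~\eqref{eq:poisson}, \eqref{eq:hlawka} and~\eqref{eq:symbol}. All frequencies $\xi$ that occur satisfy $|\xi|\gg1/X$, so $\min\{1,|\xi|^2\}|\xi|^{-5/2}$ sums to $O(X^{1/2})$ over each coset. By~\eqref{eq:l1}, the error term of~\eqref{eq:hlawka} contributes $O(X^\kappa)$. The two main terms of~\eqref{eq:hlawka} are treated alike, and we consider the first.

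Represent each non-zero class in $\Xi_{j+w}$ by a shortest vector $\zeta$. Partition these vectors into sets $Y_{j,k}$, $0\le k\le j$, on which $|\zeta|\asymp b^{k-j}$. For $\ell\in\Lambda^*$ put
\[
 \mu_{j,k,\ell}=\sum_{\zeta\in Y_{j,k}}|\hat f_j(\zeta)|\,\dirac_{h(\ell+\zeta)}.
\]
By~\eqref{eq:mvt} it suffices to show that
\begin{equation}\label{eq:goal}
 \Bigl\|\sum_{0\le k\le j<J}\sum_\ell\beta_\ell\,\mu_{j,k,\ell}\Bigr\|_{(1/X)}=o(J).
\end{equation}

\emph{A single measure.} For $\zeta\in Y_{j,k}$ put $\zeta'=\tau^{j-k}\zeta$. Then $\zeta'\in\tau^{-k-w}\Lambda^*$ and $|\zeta'|\asymp1$. By~\eqref{eq:fj}, Proposition~\ref{pro:norms}(a) and~\eqref{eq:W},
\[
 \hat f_j(\zeta)\ll b^{-\gamma\eps_0k}W_k(\zeta')^{1-\gamma}.
\]
Since $|\ell+\zeta|\ge|\zeta|$, the function $g(\zeta')=b^{j-k}h(\ell+\tau^{k-j}\zeta')$ satisfies the assumptions of Proposition~\ref{pro:proj} with $C$ independent of $j,k,\ell$. With $\eps_1=\gamma\eps_0/2$ we get
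\begin{equation}\label{eq:single}
 \|\mu_{j,k,\ell}\|_{(1/X)}\ll\|\mu_{j,k,\ell}\|_{(b^{-j})}\ll b^{-\eps_1k}.
\end{equation}

\emph{The tails.} Let $R_0\ge1$. The measure $\mu_{j,k,\ell}$ is supported within $O(b^{k-j})$ of $h(\ell)$. By~\eqref{eq:overlap}, \eqref{eq:annulus} and~\eqref{eq:single},
\[
 \Bigl\|\sum_{|\ell|\ge R_0}\beta_\ell\mu_{j,k,\ell}\Bigr\|_{(1/X)}^2\ll b^{-2\eps_1k}\sum_{|\ell|\ge R_0}\beta_\ell^2\bigl(b^{k-j}|\ell|+|\ell|^{2/3}\bigr)\ll b^{-2\eps_1k}\bigl(b^{k-j}J+R_0^{-1/3}\bigr).
\]
Summing square roots over $j$ and $k$, we find that these $\ell$ contribute $O(J^{1/2}+R_0^{-1/6}J)$ to~\eqref{eq:goal}. By~\eqref{eq:single}, the terms with $|\ell|<R_0$ and $k>k_1$ contribute $O(R_0^2b^{-\eps_1k_1}J)$. Choosing first $R_0$ and then $k_1$ large makes both contributions arbitrarily small multiples of $J$.

\emph{The remaining terms.} Here $\zeta=\tau^{-j}\zeta''$, where $\zeta''\ne0$ and $\ell$ range over fixed finite sets, and the coefficients are bounded. Fix $\ell$ and $\zeta''$, and put $r_j=h(\ell+\tau^{-j}\zeta'')-h(\ell)$, so $r_j\ll b^{-j}$. We have to show that only $o(J^2)$ pairs $j<j'<J$ satisfy $|r_j-r_{j'}|\le1/X$.

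If $\ell=0$, then $r_j\asymp b^{-j}$. Otherwise $r_j=\Re(u\tau^{-j})+O(b^{-2j})$ with $|u|\asymp1$, and the directions of $\tau^{-j}$ are equidistributed. In either case, for small $\eps>0$, we have $|r_j|\ge\eps b^{-j}$ for all but $O(\eps J)+o(J)$ indices $j<J$. For such $j$, the inequality $|r_j-r_{j'}|\le1/X$ forces $\eps b^{-j}\ll b^{-j'}$, that is, $j'-j=O_\eps(1)$. Letting $\eps\to0$ proves~\eqref{eq:goal}.
\end{proof}

\section{Optimality of the Exponent}\label{sec:opt}

In this section $a$ is the Hamming weight, and we exclude the cases $q=2$, $w\le3$. Then all roots of $\chi$ satisfy $|x|>b$. For a disc $U$, Theorem~\ref{thm:main}(a) shows that the error in the two-term formula is $\sum_{x\ne q}\Phi_x(N)+O(N\log N)=O(N^\sigma)$.

\begin{theorem}[Optimality Theorem]\label{thm:opt}\leavevmode
\begin{enumerate}
\item[(a)] For every such pair $(\tau,w)$ there is a disc $U$ for which this error is not $o(N^\sigma)$.
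\item[(b)] For all but finitely many $(\tau,w)$, the unit disc has this property.
\end{enumerate}
By linearity, each assertion also holds for the count of at least one single digit.
\end{theorem}

\begin{proof}[Proof of (a)]
For a disc $K$ and a root $x\ne q$, let $\Phi_x[K]$ be the coefficient of $x^m$ in the expansion of $Z(\tau^mK)$. Suppose that the error is $o(N^\sigma)$ for every disc. Take $N=b^m$, and let $m\to\infty$ so that $(\tau/b)^m$ and all $(x/|x|)^m$ tend to $1$. Continuity of the fluctuations gives $\sum_{|x|=b^\sigma}\Phi_x[K]=0$ for every $K$. Since $\Phi_x[\tau^mK]=x^m\Phi_x[K]$, each term vanishes. So there is a root $x\ne q$ with $\Phi_x[K]=0$ for all discs. We derive a contradiction, using the notation $[x]$ of Lemma~\ref{lem:rec} with $P=\chi$ and $\beta=b$.

By the first recurrence in~\eqref{eq:S}, the lemma applies to the sequence $S_m(\tau^{-m}\xi)$ for fixed $\xi$. Let $\nu(\xi)$ be its coefficient $[x]$. Then $\nu(0)=x^{w-1}/\chi'(x)\ne0$, and the second recurrence gives
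\begin{equation}\label{eq:nu}
 \nu(\xi)=x^{-1}\nu(\tau^{-1}\xi)+x^{-w}D(\tau^{-w}\xi)\nu(\tau^{-w}\xi).
\end{equation}

Put $B_J=\sum_{j<J}\bigl(1_{A_j+\tau^{j+1}\Lambda}-q^{-1}1_{A_j+\tau^j\Lambda}\bigr)$. Among the blocks starting below $J$, this function counts each block $0$ with weight $1-1/q$ and each other block with weight $-1/q$. Hence $B_J=(1-1/q)J-c\,a$ on $A_J$, where $c=w-(w-1)/q$. Its Fourier coefficient at $\zeta\in\Xi_{j+1}\setminus\Xi_j$, $j<J$, is $q^{-j-1}S_j(\zeta)$.

Let $K=B(0,r)$ with $r\le1$, let $k\ge3$, and put
\[
 G_m(t)=\sum_{n\in\tau^m(K+t)\cap\Lambda}B_{m+k}(n).
\]
This function of $t$ is periodic modulo $\tau^k\Lambda$. Split the sum by~\eqref{eq:split}. The area terms cancel, and $(\chi(T)G)_m\ll(m+k)b^m$ uniformly in $t$. So $[x]G(t)$ is a uniform limit and is $O(k)$.

Apply Lemma~\ref{lem:runs}, with $m=3$ and $J=k$, to a lattice point nearest to $t$. Outside a proportion $O(b^{-\eps_0k})$ of the $t$, we get $K+t\subseteq B(\tau^in_1,c_0b^i)$ with $i\le k$. For such $t$ put $K'=K+t-\tau^in_1$. By~\eqref{eq:balls} we have $\tau^mK'\cap\Lambda\subseteq A_{m+i}$ for all $m$, and therefore
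\[
 G_m(t)=\bigl((1-1/q)(m+i)+B_{k-i}(n_1)\bigr)\#(\tau^mK'\cap\Lambda)-c\,Z(\tau^mK').
\]
Comparing expansions gives $[x]G(t)=-c\,\Phi_x[K']=0$. Thus all Fourier coefficients of $[x]G$ are $O(kb^{-\eps_0k})$.

By~\eqref{eq:poisson}, the coefficient at $\xi\in\tau^{-1}\Lambda^*\setminus\Lambda^*$ equals $\nu(\xi)\cF1_K(\xi)/(q\lambda(V))$, whatever $k$ is. Taking $r$ small and $k\to\infty$ shows that $\nu(\xi)=0$ for these $\xi$. For $\xi\in\Lambda^*$, orthogonality of characters shows that $D(\tau^{-w}\xi)=0$ unless $\tau^{-w}\xi\in\tau^{-1}\Lambda^*$. By~\eqref{eq:nu} and induction on $|\xi|$, the function $\nu$ vanishes on all of $\tau^{-1}\Lambda^*\setminus\{0\}$.

Finally, let $G_m'(t)$ count the points of $A_m+\tau^m\Lambda$ in $\tau^m(K+t)$, where $r<c_0$. Again $(\chi(T)G')_m\ll b^m$ uniformly in $t$. The $\Lambda$-periodic function $[x]G'$ has the Fourier coefficients $\nu(\xi)\cF1_K(\xi)/\lambda(V)$, $\xi\in\Lambda^*$. So it is almost everywhere equal to a non-zero constant. But for $|t|<c_0-r$, \eqref{eq:balls} shows that $G'_m(t)$ counts all lattice points of $\tau^m(K+t)$. Then $[x]G'(t)=0$, a contradiction.
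\end{proof}

\begin{proof}[Proof of (b)]
Let $q^w$ be large; all constants in this proof are absolute. We have $a(n)=1$ for $0<|n|<b^w/2$. If $n=\tau^i(d+\tau^wn')$, then $|n'|\le b^{-w}|n|+b$. Since $b^{w-1}\ge8$, iteration gives $a(n)\le r+1$ for $|n|\le b^{rw+1}$.

For $m\ge1$ let $K_m=B(0,b^{m+1/2})$ and $y_m=Z(K_m)\lambda(V)/\lambda(K_m)$. The cells with centre within distance $b$ of $\partial K_m$ have total area $O(b^{1/2-m}\lambda(K_m))$. Hence~\eqref{eq:split} and the bounds for $a$ give
\begin{align*}
 y_{m+w}&=y_{m+w-1}/q+(1-1/q)(y_m+1)+O(mb^{1/2-m})&&(m\ge1),\\
 y_m&=1+O(b^{1/2-m}+b^{m+1/2-w})&&(1\le m<w).
\end{align*}
On $K_w$ we have $a\le2$, with equality except possibly at multiples of $\tau$ and at digits. The digits lie in a strip of width $b^w$, so $y_w=2+O(b^{-1/2})$. Summing up,
\begin{equation}\label{eq:gf}
 \Bigl(1-\frac uq-\Bigl(1-\frac1q\Bigr)u^w\Bigr)\sum_{m\ge1}y_mu^m=\Bigl(1-\frac1q\Bigr)\frac u{1-u}+u^w+\mathcal E(u),
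\end{equation}
where $\mathcal E$ is holomorphic for $|u|<b$. If $|u|^{w-1}\le3$, then $|u|\le\min\{3,b^{1/2}\}$, and $\mathcal E(u)\ll b^{-1/2}$.

Let $x$ be a root with $|x|=b^\sigma$, and put $u=q/x$. Then $|u|^{w-1}\le3$ by Lemma~\ref{lem:roots}. The first factor in~\eqref{eq:gf} vanishes at $u$, so $u^w=1+O(1/q)$. The right side equals
\[
 \frac{1-1/q}{1-u}+O(b^{-1/2}).
\]
As $|1-u|\le4$, this is non-zero for large $q$.

Now fix $q$ and let $w\to\infty$. At the point $\exp(s/w)$, the first factor in~\eqref{eq:gf} tends to $(1-1/q)(1-\exp s)$, locally uniformly in $s$. By Hurwitz's theorem at $s=2\pi i$, it has a zero $u'\ne1$ with $|u'|^w\to1$. Since $1<|u|\le|u'|$, we get $|u|\to1$ and $|q-u|=(q-1)|u|^w\to q-1$. Thus $u\to1$, and the right side is again non-zero.

With finitely many exceptions $(\tau,w)$, the continuation of $\sum_my_mu^m$ therefore has a pole at $q/x$. By Theorem~\ref{thm:main}(a), this means $\Phi_x(b^{1/2})\ne0$. Along $N=b^{m+1/2}$, the error is then a non-trivial combination of the powers $x^m$ with $|x|=b^\sigma$, plus $o(N^\sigma)$. By Vandermonde's determinant it is not $o(N^\sigma)$.
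\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} P.~Bleher, \emph{On the distribution of the number of lattice points inside a family of convex ovals}, Duke Math. J. \textbf{67} (1992), 461--481.

\bibitem{BS} A.~I. Bufetov and B.~Solomyak, \emph{Limit theorems for self-similar tilings}, Comm. Math. Phys. \textbf{319} (2013), 761--789.

\bibitem{vdC} J.~G. van der Corput, \emph{\"Uber Gitterpunkte in der Ebene}, Math. Ann. \textbf{81} (1920), 1--20.

\bibitem{De} H.~Delange, \emph{Sur la fonction sommatoire de la fonction ``somme des chiffres''}, Enseignement Math. (2) \textbf{21} (1975), 31--47.

\bibitem{DGL} M.~Drmota, P.~J. Grabner, and P.~Liardet, \emph{Block additive functions on the Gaussian integers}, Acta Arith. \textbf{135} (2008), 299--332.

\bibitem{DRS} M.~Drmota, J.~Rivat, and T.~Stoll, \emph{The sum of digits of primes in $\Z[i]$}, Monatsh. Math. \textbf{155} (2008), 317--347.

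\bibitem{GSSY} D.~Galicer, S.~Saglietti, P.~Shmerkin, and A.~Yavicoli, \emph{$L^q$ dimensions and projections of random measures}, arXiv:1504.04893.

\bibitem{GKP} P.~J. Grabner, P.~Kirschenhofer, and H.~Prodinger, \emph{The sum-of-digits function for complex bases}, J. London Math. Soc. (2) \textbf{57} (1998), 20--40.

\bibitem{HK} C.~Heuberger and D.~Krenn, \emph{Analysis of width-$w$ non-adjacent forms to imaginary quadratic bases}, J. Number Theory \textbf{133} (2013), 1752--1808. Numbering as in arXiv:1009.0488.

\bibitem{HK2} C.~Heuberger and D.~Krenn, \emph{Asymptotic analysis of regular sequences}, Algorithmica \textbf{82} (2020), 429--508.

\bibitem{Hl} E.~Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I, II}, Monatsh. Math. \textbf{54} (1950), 1--36, 81--99.

\bibitem{Ke} D.~G. Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. Oxford \textbf{19} (1948), 1--26.

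\bibitem{Kr} D.~Krenn, \emph{Analysis of the width-$w$ non-adjacent form in conjunction with hyperelliptic curve cryptography and with lattices}, Theoret. Comput. Sci. \textbf{491} (2013), 47--70.

\bibitem{NPS} F.~Nazarov, Y.~Peres, and P.~Shmerkin, \emph{Convolutions of Cantor measures without resonance}, Israel J. Math. \textbf{187} (2012), 93--116.

\bibitem{Sol} J.~A. Solinas, \emph{Efficient arithmetic on Koblitz curves}, Des. Codes Cryptogr. \textbf{19} (2000), 195--249.

\end{thebibliography}

\end{document}
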